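\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Demailly--Semple jets of order 3 in dimension 3:\\ a short proof of Rousseau's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rousseau's description of the algebra and of the graded bundle of invariant 3-jet differentials on a threefold. Gaussian elimination and a count of degrees show that each highest weight vector is a single Laurent monomial in four polynomials. Two permutation matrices then rule out negative exponents.
\end{abstract}

\section{Introduction}

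\subsection{Geometric context}

The bundles $E_{k,m}T_X^*$ of invariant jet differentials of order $k$ and degree $m$ control the entire curves of a projective manifold $X$: a global section vanishing on an ample divisor is a differential equation satisfied by all of them \cite{GG80,De95}. One way to find sections is to filter $E_{k,m}T_X^*$ by Schur bundles and apply Riemann--Roch. For this one needs the invariants of the group of reparametrizations, which is not reductive.

Demailly \cite{De95} treated order 2. Rousseau \cite{Ro06a} treated order 3 in dimension 3, and went on to obtain differential equations on the smooth hypersurfaces of $\mathbb{P}^4$ of degree at least 97 \cite{Ro06b}. Merker \cite{Me08,Me10} studied orders 4 and 5, where the algebra is much more complicated. Recently Diverio \cite{Di26} used Rousseau's description to show that $E_{3,5q}T_X^*$ is never ample on a smooth hypersurface of $\mathbb{P}^4$.

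\subsection{Main results}

Let $X$ be a complex manifold of dimension 3 and let $x\in X$. Put $A_{3,m}=(E_{3,m}T_X^*)_x$ and $A_3=\bigoplus_m A_{3,m}$. For a germ of curve $f=(f_1,f_2,f_3)$ written in local coordinates, set
\begin{gather*}
w_{ij}=f_i'f_j''-f_i''f_j',\qquad
w_{ij}^k=f_k'(f_i'f_j'''-f_i'''f_j')-3f_k''w_{ij},\\
W=\det(f',f'',f''').
\end{gather*}
We prove the two theorems of \cite{Ro06a}. The first is algebraic.

\begin{maintheorem}[Rousseau]\label{T1}
We have
\[
A_3=\C[f_i',\,w_{ij},\,w_{ij}^k,\,W],\qquad 1\le i,j,k\le 3,
\]
and the field of fractions of $A_3$ has transcendence degree $7$ over $\C$.
\end{maintheorem}

The second is the main result of that paper. Here $\Gamma^\lambda$ denotes the Schur functor of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$.

\begin{maintheorem}[Rousseau]\label{T2}
For every $m\ge0$,
\[
\Gr^\bullet E_{3,m}T_X^*\;\simeq\;
\bigoplus_{0\le\gamma\le m/5}\ \
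\bigoplus_{\substack{\lambda_1+2\lambda_2+3\lambda_3=m-\gamma\\
\lambda_i-\lambda_j\ge\gamma\ (i<j)}}\Gamma^{\lambda}T_X^*.
\]
\end{maintheorem}

The Riemann--Roch computation of $\chi(X,E_{3,m}T_X^*)$ in \cite{Ro06a} starts from this formula, and we do not repeat it.

Rousseau first proves both theorems for surfaces, by intersecting two localizations and studying a quadratic relation among the generators. He then reaches dimension 3 by a polarization theorem of classical invariant theory for Theorem~\ref{T1}, and by an induction using the hypersurface $W=0$ for Theorem~\ref{T2}. B\'erczi and Kirwan \cite{BK17} revisit $A_3$ as an example in their theory of graded unipotent groups. The proof closest to ours is Merker's \cite[\S10]{Me08} (see also \cite[\S7]{Me10}), which looks directly for the highest weight vectors. He starts from a rational expression for a general invariant and imposes unipotent invariance on it in stages. He extracts $W$ from a polynomial identity, and finally disposes of the denominators.

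Our simplification is to fix the degree $m$ and the weight $\lambda$ together from the start. A general jet has a normal form with four parameters, and the four integers $m,\lambda_1,\lambda_2,\lambda_3$ leave room for only one monomial in them. There is then no sum in which poles could cancel, and the inequalities of Theorem~\ref{T2} just say that this monomial has no pole. No relation among invariants, algebraic independence lemma, induction or result on surfaces is needed. The only result we quote is highest weight theory for $\GL_3$.

Several ingredients are borrowed. The four basic highest weight vectors, and the reparametrization that makes $f_1$ linear, are in \cite{Ro06a}. Finding the highest weight vectors before the generators is Merker's plan. The principle that an open orbit makes a semi-invariant unique up to a scalar, given its character, belongs to the theory of prehomogeneous vector spaces \cite[\S4]{SK77}. It also gives a classical proof of $(\GL_n,\GL_m)$-duality (cf.\ \cite{Ho95}), on which our argument is modelled.

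\section{Preliminaries}

\subsection{Differential operators on jets}

We follow \cite[\S6]{De95}. In local coordinates, the 3-jet of $f:(\C,0)\to(X,x)$ is the matrix of derivatives at $0$
\[
M=\begin{pmatrix}
f_1'&f_2'&f_3'\\ f_1''&f_2''&f_3''\\ f_1'''&f_2'''&f_3'''
\end{pmatrix}.
\]
Let $R_m$ be the space of polynomials in $M$ that are homogeneous of degree $m$ when the entries of the $j$-th row are given degree $j$. The reparametrization $t\mapsto t+ut^2+vt^3$ acts on the rows by
\begin{equation}\label{row}
(f',f'',f''')\longmapsto(f',\ f''+2uf',\ f'''+6uf''+6vf').
\end{equation}
By definition, $A_{3,m}$ consists of the elements of $R_m$ that are invariant under \eqref{row} for all $u,v\in\C$. Changes of coordinates on $X$ commute with reparametrization, so these spaces form a vector bundle $E_{3,m}T_X^*$.

To define its filtration, write $R_m=\bigoplus_l R^l$, where $l=(l_1,l_2,l_3)$ lists the ordinary degrees in the three rows and $l_1+2l_2+3l_3=m$. Order the indices $l$ lexicographically by $(l_3,l_2)$, and put
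\[
F_l=A_{3,m}\cap\bigoplus_{l'\le l}R^{l'}.
\]
The $F_l$ define subbundles, as we recall in Section~\ref{geom}, and $\Gr^\bullet E_{3,m}T_X^*$ is the direct sum of their successive quotients.

\subsection{Representation theory}

We use the following standard result.

\begin{proposition}[{\cite[\S8.2]{Fu97}}]\label{rep}
Every finite-dimensional polynomial representation of $\GL_3(\C)$ is a direct sum of irreducible representations $\Gamma^\lambda\C^3$, with $\lambda$ a partition. In $\Gamma^\lambda\C^3$, the vectors fixed by the upper unitriangular matrices form a line, on which the diagonal matrices act with weight $\lambda$.
\end{proposition}

A \emph{highest weight vector} is a nonzero weight vector fixed by the upper unitriangular matrices. Thus such a representation is generated by its highest weight vectors, and the multiplicity of $\Gamma^\lambda\C^3$ is the dimension of the space spanned by those of weight $\lambda$.

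Let $\GL_3$ act on $R_m$ by $(g\cdot P)(M)=P(Mg)$. Then $R_1=T_{X,x}^*$ is the standard representation $\C^3$. Row operations commute with column operations, so $A_{3,m}$ and the $F_l$ are subrepresentations. A highest weight vector of weight $\lambda$ is here a nonzero polynomial that is homogeneous of ordinary degree $\lambda_i$ in the $i$-th column for each $i$, and invariant under the column operations
\begin{equation}\label{col}
f_j\longmapsto f_j+sf_i\qquad(i<j,\ s\in\C).
\end{equation}

\section{Algebraic study}

The polynomials $f_i'$, $w_{ij}$ and $W$ are clearly invariant under \eqref{row}. So is $w_{ij}^k$, whose two terms change by $6uf_k'w_{ij}$ and $-6uf_k'w_{ij}$. Hence they all lie in $A_3$.

\subsection{The highest weight vectors}

Consider the matrices
\[
S=\begin{pmatrix}a&0&0\\0&b&0\\0&c&d\end{pmatrix},\qquad
M_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
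M_2=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]
The following table is read off from the definitions.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
&\text{degree }m&\text{weight }\lambda&\text{at }S&\text{at }M_1&\text{at }M_2\\\hline
f_1'&1&(1,0,0)&a&0&1\\
w_{12}&3&(1,1,0)&ab&-1&0\\
w_{12}^1&5&(2,1,0)&a^2c&3&1\\
W&6&(1,1,1)&abd&-1&-1
\end{array}
\]
These four polynomials are invariant under \eqref{col}. This is clear for $f_1'$ and $W$. The other two do not involve $f_3$, are linear in $f_2$, and vanish when $f_2=f_1$.

\begin{proposition}\label{key}
The highest weight vectors of $A_{3,m}$ are the nonzero scalar multiples of the monomials
\[
(f_1')^\alpha\,(w_{12})^\beta\,(w_{12}^1)^\gamma\,W^\delta,
\qquad \alpha,\beta,\gamma,\delta\ge0,\quad \alpha+3\beta+5\gamma+6\delta=m.
\]
The weight $\lambda$ and the exponents determine each other by
\begin{equation}\label{exp}
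\begin{aligned}
\gamma&=m-\lambda_1-2\lambda_2-3\lambda_3,&\qquad \delta&=\lambda_3,\\
\alpha&=\lambda_1-\lambda_2-\gamma,& \beta&=\lambda_2-\lambda_3-\gamma.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By the table, such a monomial is a highest weight vector of $A_{3,m}$ of weight $(\alpha+\beta+2\gamma+\delta,\ \beta+\gamma+\delta,\ \delta)$, which gives \eqref{exp}. Conversely, let $P\in A_{3,m}$ be a highest weight vector of weight $\lambda$, and define integers $\alpha,\beta,\gamma,\delta$ by \eqref{exp}. They satisfy $\alpha+3\beta+5\gamma+6\delta=m$.

\emph{Normal form.} Every matrix of the dense open set $\Omega=\{f_1'w_{12}\ne0\}$ can be brought to the form $S$ by \eqref{row} and \eqref{col}. Indeed, choose $u$ and then $v$ so that $f_1''$ and $f_1'''$ become zero. Use the first column to clear the rest of the first row. The central entry is now $w_{12}/f_1'\ne0$, so the second column can be used to clear $f_3''$. These operations change neither $P$ nor the four polynomials of the table. In particular, $P(S)$ is a nonzero polynomial in $a,b,c,d$.

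\emph{Degrees.} A monomial of $P(S)$ has degree $\lambda_i$ in the $i$-th column, so it is $a^{\lambda_1}b^{\lambda_2-r}c^{r}d^{\lambda_3}$ for some $r\ge0$. Since $P\in R_m$, we have $\lambda_1+2\lambda_2+3\lambda_3+r=m$, that is, $r=\gamma$. Hence $\gamma,\delta\ge0$ and, for some constant $\kappa\ne0$,
\[
P(S)=\kappa\,a^{\lambda_1}b^{\lambda_2-\gamma}c^{\gamma}d^{\lambda_3}
=\kappa\,a^\alpha(ab)^\beta(a^2c)^\gamma(abd)^\delta .
\]
By the normal form, it follows that
\[
P=\kappa\,(f_1')^\alpha\,(w_{12})^\beta\,(w_{12}^1)^\gamma\,W^\delta\qquad\text{on }\Omega .
\]

\emph{Poles.} Of the four polynomials, only $f_1'$ vanishes at $M_1$, and only $w_{12}$ vanishes at $M_2$. So the polynomial $P$ would be unbounded near $M_1$ if $\alpha<0$, and near $M_2$ if $\beta<0$. Therefore $\alpha,\beta\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Let $A'\subset A_3$ be the subalgebra generated by the $f_i'$, $w_{ij}$, $w_{ij}^k$ and $W$. The expressions $f_i'$, $w_{ij}$, $w_{ij}^k$ are multilinear in the columns named by their indices, and $g\cdot W=\det(g)W$. Hence $A'$ is stable under $\GL_3$. By Proposition~\ref{key} it contains the highest weight vectors of every $A_{3,m}$, so $A'=A_3$.

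Now let $\Sigma=\{f_1''=f_1'''=0\}\simeq\C^7$. Every matrix with $f_1'\ne0$ can be moved into $\Sigma$ by \eqref{row}, so the restriction map $A_3\to\C[\Sigma]$ is injective. Its image contains $f_1',f_2',f_3'$ and
\[
w_{1j}|_\Sigma=f_1'f_j'',\qquad w_{1j}^1|_\Sigma=(f_1')^2f_j'''\qquad(j=2,3).
\]
The field of fractions of $A_3$ is therefore isomorphic to $\C(\Sigma)$, which has transcendence degree 7.
\end{proof}

\section{Geometric applications and proof of Theorem \ref{T2}}\label{geom}

It remains to read Proposition~\ref{key} in terms of $\lambda$, and to pass from the fibre to the bundle in the usual way \cite[\S6]{De95}.

\begin{proof}
By Propositions~\ref{rep} and~\ref{key}, $\Gamma^\lambda\C^3$ occurs once in $A_{3,m}$ if the four integers \eqref{exp} are nonnegative, and does not occur otherwise. For a partition $\lambda$, this condition reads
\[
\lambda_1+2\lambda_2+3\lambda_3=m-\gamma,\qquad
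\gamma\ge0,\qquad \lambda_1-\lambda_2\ge\gamma,\qquad \lambda_2-\lambda_3\ge\gamma .
\]
It implies $\lambda_1-\lambda_3\ge\gamma$ and $5\gamma\le m$. Thus $A_{3,m}\simeq\bigoplus\Gamma^\lambda\C^3$, the sum being over the index set of Theorem~\ref{T2}.

A change of coordinates $\psi$ on $X$ acts on $R_m$ by the substitution
\begin{align*}
(\psi\circ f)'&=\psi'f',\\
(\psi\circ f)''&=\psi'f''+\psi''(f',f'),\\
(\psi\circ f)'''&=\psi'f'''+3\psi''(f',f'')+\psi'''(f',f',f').
\end{align*}
Applied to $P\in R^l$, it gives $P(\psi'f',\psi'f'',\psi'f''')$ plus terms involving $\psi''$ or $\psi'''$. Each of these terms has smaller $l_3$, or the same $l_3$ and smaller $l_2$. So the transition maps of $E_{3,m}T_X^*$ preserve the $F_l$, and act on the successive quotients through the Jacobian $\psi'$ alone. In other words, $\Gr^\bullet E_{3,m}T_X^*$ is the bundle associated with $T_X^*$ by the representation $\bigoplus_l F_l/F_{<l}$ of $\GL_3$. By complete reducibility this representation is isomorphic to $A_{3,m}$. The bundle associated with $\Gamma^\lambda\C^3$ is $\Gamma^\lambda T_X^*$, and the theorem follows.
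\end{proof}

\begin{remark}
1) The same proof works in every dimension $n\ge2$. For $n=2$, delete the third column, together with $d$, $W$, $\delta$ and $\lambda_3$. This gives the generators and the Schur decomposition for surfaces, which are the starting point of \cite{Ro06a}. For $n>3$, take $\Omega=\{f_1'w_{12}W\ne0\}$, where $W$ is the minor of the first three columns, and complete $S$, $M_1$, $M_2$ by zero columns. The elimination now clears the columns $4,\dots,n$, so $P(S)\neq0$ forces $\lambda_i=0$ for $i>3$, and the rest is unchanged. Theorem~\ref{T2} then holds as stated. Theorem~\ref{T1} holds with all the $3\times3$ minors in place of $W$, and with $3n-2$ in place of 7.

2) The argument reflects a coincidence of dimensions. The group of all 3-jets of reparametrizations and the group of upper triangular matrices together have dimension $3+6=9$, which is the dimension of the space of jets, and their product has an open orbit in it. For order 4 in dimension 4 the count is $4+10<16$, so there is no open orbit and the argument does not apply.
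\end{remark}

\begin{thebibliography}{99}

\bibitem{BK17} G. B\'erczi and F. Kirwan, \emph{Graded unipotent groups and Grosshans theory}, Forum Math. Sigma \textbf{5} (2017); arXiv:1511.06983.

\bibitem{De95} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic Geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{Di26} S. Diverio, \emph{Obstructions to the ampleness of invariant jet differentials on complete intersections}, arXiv:2609.33710 (2026).

\bibitem{Fu97} W. Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts \textbf{35}, Cambridge University Press, 1997.

\bibitem{GG80} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{Ho95} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc. \textbf{8}, 1995, 1--182.

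\bibitem{Me08} J. Merker, \emph{Jets de Demailly-Semple d'ordres 4 et 5 en dimension 2}, Int. J. Contemp. Math. Sciences \textbf{3} (2008), no.~18, 861--933; arXiv:0710.2393.

\bibitem{Me10} J. Merker, \emph{Application of computational invariant theory to Kobayashi hyperbolicity and to Green--Griffiths algebraic degeneracy}, J. Symbolic Comput. \textbf{45} (2010), 986--1074; arXiv:0808.3547.

\bibitem{Ro06a} E. Rousseau, \emph{\'Etude des jets de Demailly-Semple en dimension 3}, Ann. Inst. Fourier \textbf{56} (2006), no.~2, 397--421; arXiv:math/0501275.

\bibitem{Ro06b} E. Rousseau, \emph{\'Equations diff\'erentielles sur les hypersurfaces de $\mathbb{P}^4$}, J. Math. Pures Appl. \textbf{86} (2006), 322--341.

\bibitem{SK77} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

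\end{thebibliography}

\end{document}
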